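\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{introA}{Theorem \ref{th:main}}
\newtheorem*{introB}{Theorem \ref{th:model}}
\newtheorem*{introC}{Theorem \ref{th:matroid}}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\dfn}{\textbf}
\newcommand{\cA}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\und}{\underline}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\OC}{OC}
\DeclareMathOperator{\OS}{OS}
\DeclareMathOperator{\Inj}{Inj}
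\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Equivariant cohomology of arrangement complements]
{$RO(G)$-graded cohomology of subspace arrangement complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group. We study the complement of an arrangement of
subrepresentations and, when $G$ is abelian, the complement of an arbitrary
$G$-invariant subspace arrangement. We prove that the genuine equivariant stable
homotopy type depends only on the intersection lattice and the normal
representations. For complex arrangements the same holds for the $RO(G)$-graded
cohomology ring, in every multiplicative theory. For arrangements of
subrepresentations we obtain the Bredon cochains from an explicit differential
graded algebra over a polynomial ring of Euler classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

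Let $G$ be a compact Lie group, for instance a finite group, and let $U$ be an
orthogonal $G$-representation. A \dfn{$G$-arrangement} in $U$ is a nonempty
finite set $\cA$ of proper linear subspaces that is permuted by $G$. Its
complement $M(\cA)$ is a $G$-space. The basic example is the ordered
configuration space $\OC_k(V)\subseteq V^k$, whose $RO(G)$-graded Bredon
cohomology was studied by Dugger and Hazel \cite{DH}. We take up the general
question behind their computation: can the equivariant cohomology of $M(\cA)$ be
recovered from the combinatorics of $\cA$?

Let $L(\cA)$ be the lattice of intersections of members of $\cA$, ordered by
reverse inclusion. Each $x\in L(\cA)$ has a stabilizer $G_x$, and we label $x$
with the isomorphism class of the $G_x$-representation $x^\perp$. The $G$-poset
$L(\cA)$ with these labels is the \dfn{labelled lattice}. We call an action of
$G$ on a finite set \dfn{tame} if $G$ is generated by its center together with
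the kernel of the action. Every arrangement of subrepresentations is tame, and
so is every $G$-arrangement when $G$ is abelian. Our results are of three kinds.

\begin{enumerate}
\item For tame arrangements the labelled lattice determines the equivariant
stable homotopy type of the complement.
\item For tame complex arrangements it also determines all cup products.
\item For arrangements of subrepresentations there is an explicit algebraic
model. When all normal spaces are multiples of one representation, it splits
the Bredon cohomology with field coefficients into cohomologies of spheres.
\end{enumerate}

\medskip

The case of the trivial group is classical. Goresky and MacPherson \cite{GM}
expressed $H^*(M(\cA))$ as a sum of homology groups of intervals in $L(\cA)$.
Ziegler--\v{Z}ivaljevi\'c \cite{ZZ} and Vassiliev \cite{V} refined this to a
formula for the stable homotopy type. For complex arrangements the rational
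cohomology ring was found by De Concini--Procesi \cite{DP} and Yuzvinsky
\cite{Y}, and the integral ring by Deligne--Goresky--MacPherson \cite{DGM} and
de Longueville--Schultz \cite{LS}. For real arrangements the ring is not
determined by the lattice and the codimensions \cite{Z}.

The classical direct sum formulas exist because a proper linear inclusion of
spheres is null. Equivariantly such an inclusion is a suspension of an Euler
class $a_W\colon S^0\to S^W$, which is essential whenever $W^G=0$. The Euler
classes therefore have to be part of the answer. Our first theorem says that
they nevertheless retain no information about the positions of the subspaces
beyond the labelled lattice.

\begin{introA}
Let $\cA$ and $\cA'$ be tame $G$-arrangements with isomorphic labelled lattices.
Then there is an equivalence of genuine $G$-spectra
\[ \Sigma^\infty M(\cA)_+\simeq \Sigma^\infty M(\cA')_+. \]
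If the arrangements and their labels are complex, the equivalence can be chosen
to commute up to homotopy with the diagonals and the projections to $S^0$. It
then induces an isomorphism of $E^\star$-algebras
$E^\star(M(\cA))\cong E^\star(M(\cA'))$ for every ring $G$-spectrum $E$.
\end{introA}

This applies to Bredon cohomology, and so to $H^*(M(\cA)/G;\Z)$. It applies
equally to equivariant $K$-theory, cobordism, and all Borel theories.

To describe the algebraic model, suppose that $\cA=\{A_1,\ldots,A_m\}$ consists
of subrepresentations. For $\sigma\subseteq\{1,\ldots,m\}$ put
$N_\sigma=\sum_{i\in\sigma}A_i^\perp$. Choose nonzero representations
$W_1,\ldots,W_r$, no two having a common irreducible summand, such that
\[ N_\sigma\cong W^{c(\sigma)}\ \text{ for some } c(\sigma)\in\N^r,
\qquad\text{where } W^d=W_1^{\oplus d_1}\oplus\cdots\oplus W_r^{\oplus d_r}. \]
The distinct irreducible summands of $U$ are always a possible choice. Let $R$
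be a commutative ring, and give $R[a]=R[a_1,\ldots,a_r]$ its usual
$\N^r$-grading, which we call weight. Let $\Lambda(\cA)$ be the free
$R[a]$-module on symbols $e_\sigma$ of homological degree $|\sigma|$ and weight
$c(\sigma)$. For $\sigma=\{i_1<\cdots<i_n\}$ define
\begin{align*}
d e_\sigma&=\sum_{j=1}^n(-1)^{j-1}\,a^{c(\sigma)-c(\sigma-i_j)}\,e_{\sigma-i_j},\\
e_\sigma e_\tau&=\sgn(\sigma,\tau)\,a^{c(\sigma)+c(\tau)-c(\sigma\cup\tau)}\,
e_{\sigma\cup\tau}.
\end{align*}
Here $\sgn(\sigma,\tau)$ is the shuffle sign if $\sigma$ and $\tau$ are disjoint,
and is zero otherwise. These formulas have the shape of the Taylor resolution of
a monomial ideal \cite{T}. Setting $a=0$ gives Yuzvinsky's atomic complex
\cite{Y}.

\begin{introB}
There is an exact functor $\Psi_R$ from the derived category of graded
$R[a]$-modules to $H\und R$-modules, depending only on $W_1,\ldots,W_r$, such
that
\[ F(M(\cA)_+,H\und R)\simeq \Psi_R(\Lambda(\cA)). \]
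It sends the free module on a generator of weight $d$ to $\Sigma^{-W^d}H\und R$,
and $a_i$ to $a_{W_i}$. In the complex case $\Psi_R$ is symmetric monoidal on
homotopy categories and the equivalence is one of rings.
\end{introB}

The force of this statement is that $\Lambda(\cA)$ may be replaced by any
quasi-isomorphic complex. Suppose for example that $r=1$, $W_1=V$, and $R$ is a
field. Then $H_*(\Lambda(\cA))$ is the persistent homology of the lattice
filtered by codimension, and each bar of length $\ell$ contributes a shifted
copy of $H^\star(S(\ell V))$ to the Bredon cohomology
(Theorem~\ref{th:barcode}).

The arrangements considered in \cite{DH} are those with $r=1$ and
$A_i^\perp\cong V$ for all $i$. As in that paper we call them
\dfn{$V$-arrangements}. Here $c$ is the rank function of a matroid. Let
$\ov{\OS}$ be its reduced Orlik--Solomon algebra, and let $b_j$ be the rank of
$\ov{\OS}{}^j$.

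\begin{introC}
For every $V$-arrangement $\cA$ there is a splitting of $G$-spectra
\[ \Sigma^\infty M(\cA)_+\simeq
\bigvee_j\bigl(\Sigma^{j(V-1)}\Sigma^\infty S(V)_+\bigr)^{\vee b_j}. \]
If $G$ is finite and $V$ and $\cA$ are complex, there is an isomorphism of rings
\[ H^\star(M(\cA);\und\Z)\cong H^\star(S(V);\und\Z)\otimes\ov{\OS}, \]
with $\ov{\OS}{}^j$ placed in degree $j(V-1)$.
\end{introC}

For finite $G$, Dugger and Hazel obtain this splitting after smashing with
$H\und\Z$, assuming a vanishing condition on the cohomology of a point. When
$V^G=0$ they check the condition for $C_p$, $C_{p^2}$ and $\Sigma_3$ with
$\dim V\geq3$, and they determine the ring of $\OC_k(V)$ for $C_2$.

Our arguments use nothing about the cohomology of a point. We write the
complement as the total fiber of a cube of representation spheres, and compare
two such cubes by obstruction theory on the vector spaces themselves. The
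obstructions lie in homotopy groups of Stiefel manifolds. Those groups vanish
along chains where an isotypic component grows at every step, and the lattice
structure lets us collapse all other chains.

We do not know whether tameness can be dropped from Theorem~\ref{th:main}. The
formulas for the complement and its diagonal in Propositions~\ref{pr:theta} and
\ref{pr:diagonal} hold without it. The hypothesis that the arrangements are
complex cannot be dropped from the multiplicative statement, by \cite{Z}.

\begin{remark}
Sundaram--Welker \cite{SW} and Blagojevi\'c--L\"uck--Ziegler \cite{BLZ} prove
equivariant Goresky--MacPherson formulas describing singular cohomology as a
$G$-module, under hypotheses on the coefficients or on the arrangement. Borel
cohomology rings attached to real hyperplane arrangements, for the groups $C_2$
and $S^1$, appear in \cite{P} and \cite{Mo}. The closest precedents for
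Theorem~\ref{th:main} concern projective arrangements, which correspond to
groups of scalars. Homotopy formulas for these are in \cite{ZZ} and \cite{WZZ},
and Schultz \cite{S} showed that the singular cohomology ring of a complex
projective complement is combinatorial. The strategy of replacing a diagram by a
combinatorial model comes from \cite{ZZ}, and general position was used to
control products in \cite{LS} and \cite{S}.
\end{remark}

\subsection{Notational conventions}
Representations are finite-dimensional and carry invariant inner products.
Subgroups are closed. The symbols $S(V)$ and $S^V$ denote the unit sphere and
the one-point compactification, and $D$ denotes Spanier--Whitehead duality. In
``the complex case'' all representations, subspaces, labels and linear maps are
complex. We write $\star$ for an $RO(G)$-grading, with the sign conventions of
\cite{DH} for Bredon cohomology.

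\section{Background}

This section collects the facts about $G$-spectra, cubes, and Stiefel manifolds
that we need.

\subsection{Equivariant spectra}\label{se:spectra}
We use orthogonal $G$-spectra and genuine stable equivalences. The following
facts are standard; see \cite[Chapter 3]{Sc} and \cite{LMS}.
\begin{enumerate}
\item[(i)] A map is an equivalence if and only if it induces an isomorphism on
the geometric fixed point homotopy groups $\Phi^H_*$ for all $H\leq G$.
\item[(ii)] Homotopy fibers, loop spectra $\Omega^W$, and products indexed by
finite $G$-sets may be formed levelwise. Such a product is equivalent to the
corresponding wedge.
\item[(iii)] The functor $\Phi^H_*$ takes fiber sequences to long exact
sequences. Restriction to fixed points gives
$\Phi^H_*(\Omega^W\Sigma^\infty X)\cong\pi_*(\Omega^{W^H}\Sigma^\infty X^H)$.
\end{enumerate}

\subsection{Total fibers}\label{se:cubes}
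Let $I$ be a finite $G$-set. For $\sigma\subseteq I$ let
$\square^\sigma\subseteq[0,1]^I$ be the face on which $t_i=0$ for all
$i\notin\sigma$. A \dfn{$G$-cube} $X$ is a functor $\sigma\mapsto X_\sigma$ from
subsets of $I$ to pointed spaces, with a compatible action
$g\colon X_\sigma\to X_{g\sigma}$. Its \dfn{total fiber} $T(X)$ is the
$G$-spectrum whose value at a representation $Z$ is the space of compatible
families of maps
\[ s\colon\square^\sigma\to X_\sigma\wedge S^Z \qquad(\sigma\subseteq I) \]
for which $s(t)$ is the basepoint whenever some $t_i=1$. The group acts by
conjugation. If $G$ acts trivially on $I$, this is the usual total homotopy
fiber of the cube $\Sigma^\infty X$.

Restricting to the faces with $|\sigma|\leq n$ gives a finite tower of level
fibrations with top term $T(X)$. Its layers are
\begin{equation}\label{eq:layers}
\prod_{|\sigma|=n}\Omega^\sigma\Sigma^\infty X_\sigma,
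\end{equation}
where $\Omega^\sigma$ denotes pointed maps out of the representation sphere
$\square^\sigma/\partial\square^\sigma$. Consequently a map of $G$-cubes that is
a $G_\sigma$-equivalence at each $\sigma$ induces an equivalence of total
fibers.

\begin{lemma}\label{le:fixed}
For $H\leq G$, let $X^H$ be the cube indexed by $I/H$ whose vertices are the
spaces $X_\sigma^H$ with $\sigma$ invariant under $H$. Restriction to fixed
points gives an isomorphism $\Phi^H_*T(X)\cong\pi_*T(X^H)$.
\end{lemma}

\begin{proof}
Filter both sides by $|\sigma|$. By (ii), only the $H$-invariant subsets
contribute to $\Phi^H_*$ of \eqref{eq:layers}. The map is therefore an
isomorphism on layers by (iii), and the five lemma applies.
\end{proof}

\subsection{Spaces of injections}\label{se:stiefel}
Write $\Inj^H(A,B)$ for the space of $H$-linear injections $A\to B$. Suppose $A$
and $B$ are sums of $m$ and $m'$ copies of an irreducible $H$-representation
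with endomorphism algebra $\K$, where $m\leq m'$. Then $\Inj^H(A,B)$ is homotopy
equivalent to the Stiefel manifold of $m$-frames in $\K^{m'}$. It is nonempty
and $(m'-m-1)$-connected. If $\K=\C$ it is $2(m'-m)$-connected.

\section{Rigidity for systems of representations}

In this section we show that the diagram of normal spaces of a tame arrangement
is determined by its labels, up to coherent homotopy.

\begin{defn}
Let $P$ be a finite $G$-poset. A \dfn{system} $N$ on $P$ is a family of
subspaces $N_x$ of some $G$-representation, with $gN_x=N_{gx}$ and with
$N_x\subseteq N_y$ for $x\leq y$. Two systems \dfn{have the same labels} if
$N_x\cong N'_x$ as $G_x$-representations for all $x$. A system on a lattice is
\dfn{additive} if $N_{x\vee y}=N_x+N_y$.
\end{defn}

A point $q$ of the order complex $|P|$ lies in the interior of a unique simplex.
Let $\und q$ and $\ov q$ be the least and greatest vertices of that simplex.

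\begin{defn}
A \dfn{coherent injection} $f\colon N\to N'$ is a family of linear injections
\[ f_q\colon N_{\und q}\to N'_{\ov q}\qquad(q\in|P|) \]
such that $(q,v)\mapsto f_q(v)$ is continuous and $G$-equivariant.
\end{defn}

Over a simplex $x_0<\cdots<x_n$ with stabilizer $H$, a coherent injection
restricts to a map $\Delta^n\to\Inj^H(N_{x_0},N'_{x_n})$. Conversely, suppose
$f$ has been defined over the proper faces of this simplex. Extending it over
the orbit of the simplex amounts to extending the resulting map
$\partial\Delta^n\to\Inj^H(N_{x_0},N'_{x_n})$ to $\Delta^n$.

\begin{thm}\label{th:rigid}
Let $G$ act tamely on a finite lattice $P$, and let $N$ and $N'$ be systems on
$P$. Suppose that $N'$ has the same labels as an additive system, and that each
$N_x$ is isomorphic to a $G_x$-subrepresentation of $N'_x$. Then there is a
coherent injection $N\to N'$. In the complex case any two are homotopic through
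coherent injections.
\end{thm}

\begin{proof}
Let $J$ be the additive system and let $G_0$ be the kernel of the action on $P$.
There are finitely many subgroups $H\supseteq G_0$, and by tameness they are
normal. We treat them in order of increasing index, defining $f$ at stage $H$ on
the simplices with stabilizer exactly $H$. Call these simplices \emph{new}. They
lie in $|P^H|$. The other simplices of $|P^H|$ form a subcomplex on which $f$ is
already defined and is $H$-linear.

For an irreducible $H$-representation $\lambda$ and $x\in P^H$, let
$N_x^\lambda$ be the $\lambda$-isotypic part of $N_x$. Every $g\in G$ is the
product of an element of $H$ and a central element, so
$gN_x^\lambda=N_{gx}^\lambda$. We may therefore extend $f$ equivariantly for one
$\lambda$ at a time and take the direct sum.

Fix $\lambda$, and for $x\in P^H$ define
\[ \hat x=\bigvee\{y\in P^H\mid J_y^\lambda\subseteq J_x^\lambda\}. \]
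Then $x\leq\hat x$, and additivity gives $J_{\hat x}^\lambda=J_x^\lambda$. The
map $x\mapsto\hat x$ is order-preserving, idempotent, and $G$-equivariant. Call
$x$ \emph{closed} if $x=\hat x$. Since $N'$ and $J$ have the same labels, we
find that
\begin{itemize}
\item[(a)] $(N'_x)^\lambda=(N'_{\hat x})^\lambda$ for all $x\in P^H$;
\item[(b)] if $x<y$ are closed, then $\lambda$ has strictly larger multiplicity
in $N'_y$ than in $N'_x$.
\end{itemize}

\emph{Step 1: new simplices all of whose vertices are closed.}
We use induction on dimension. For $x_0<\cdots<x_n$, let $m$ and $m'$ be the
multiplicities of $\lambda$ in $N_{x_0}$ and $N'_{x_n}$. The hypothesis on $N$
and property (b) give $m'-m\geq n$. By Section~\ref{se:stiefel} the space
$\Inj^H(N_{x_0}^\lambda,(N'_{x_n})^\lambda)$ is nonempty and $(n-1)$-connected,
so the extension exists.

\emph{Step 2: the remaining new simplices.}
We use the standard collapse associated to a closure operator (compare
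\cite{K}). Let $\tau$ be a chain in $P^H$ whose largest non-closed vertex is
$x$. All vertices of $\tau$ above $x$ are closed, and hence are at least
$\hat x$. Thus $\tau\cup\{\hat x\}$ is a chain. The chains having a non-closed
vertex are in this way partitioned into pairs $(\tau,\rho)$ with
$\hat x\notin\tau$ and $\rho=\tau\cup\{\hat x\}$. This pairing is equivariant.
The two members of a pair have the same stabilizer, so both are new or neither
is.

Order the pairs first by their number of non-closed vertices and then by
dimension. Consider a facet of $\rho$ other than $\tau$. If it omits a
non-closed vertex, it has fewer non-closed vertices. If it omits a closed vertex
other than $\hat x$, it is the larger member of a pair of smaller dimension. So
when we reach a new pair, $f$ is defined on the horn formed by these facets.

The chains $\tau$ and $\rho$ have the same least vertex. By (a), the
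$\lambda$-part of $N'$ is the same at their greatest vertices. Both simplices
must therefore be mapped into the same space of injections. Composing with a
retraction of $\rho$ onto the horn extends $f$ over both, and we translate this
extension along the $G$-orbit. This proves existence.

For uniqueness, run the same argument over $|P|\times[0,1]$ relative to the two
ends. Step 2 again needs only a retraction. The obstruction in Step 1 now lies
in $\pi_n$ of the space of injections, which is $2n$-connected in the complex
case.
\end{proof}

\section{The stable homotopy type of the complement}

We now pass from systems to spectra. The poset will be the lattice of subsets of
a finite $G$-set $I$. We identify its order complex with $[0,1]^I$ by sending
each subset to its indicator function, so that
\[ \und t=\{i\mid t_i=1\}\qquad\text{and}\qquad \ov t=\{i\mid t_i>0\}. \]
For a system $N$, let $T(N)$ be the total fiber of the $G$-cube
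$\sigma\mapsto S^{N_\sigma}$.

\subsection{Maps induced by coherent injections}
For $0\leq\alpha<\beta\leq1$ define $t[\alpha,\beta]\in[0,1]^I$ by
\[ t[\alpha,\beta]_i=
\frac{\text{length of }(\alpha,\beta)\cap(1-t_i,1)}{\beta-\alpha}. \]
For $\alpha<\beta<\gamma$ the definition gives
\[ \und t\subseteq\und{t[\alpha,\beta]},\qquad
\ov{t[\alpha,\beta]}\subseteq\und{t[\beta,\gamma]},\qquad
\ov{t[\alpha,\beta]}\subseteq\ov t. \]
A coherent injection $f\colon N\to N'$ therefore induces a map
$f_*\colon T(N)\to T(N')$, given by
\[ (f_*s)(t)=f_{t[1/2,1]}\bigl(s(t[0,1/2])\bigr). \]
Here $f$ acts as the identity on the suspension coordinate. By compactness there
is an $\epsilon>0$ with $|f_t(v)|\geq\epsilon|v|$ for all $t$ and $v$, so the
formula is continuous at infinity. Homotopic coherent injections induce
homotopic maps. We compose coherent injections by the rule
$(gf)_t=g_{t[1/2,1]}\circ f_{t[0,1/2]}$.

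\begin{lemma}\label{le:induced}
We have $(gf)_*\simeq g_*f_*$. If $\dim N_\sigma=\dim N'_\sigma$ for all
$\sigma$, then $f_*$ is an equivalence.
\end{lemma}

\begin{proof}
Both $g_*f_*$ and $(gf)_*$ send $s$ to a family of the form
\[ t\mapsto g_{t[\beta,1]}\,f_{t[\alpha,\beta]}\bigl(s(t[0,\alpha])\bigr), \]
with $(\alpha,\beta)$ equal to $(\frac14,\frac12)$ and $(\frac12,\frac34)$
respectively. Moving $\alpha$ and $\beta$ linearly gives the homotopy.

The restriction of $f_*s$ to $\square^\sigma$ depends only on the restriction of
$s$, so $f_*$ is a map of the towers from Section~\ref{se:cubes}. Suppose $s$ is
trivial on $\partial\square^\sigma$, and let $t\in\square^\sigma$. Then
$s(t[0,1/2])$ is the basepoint unless $t_i>1/2$ for all $i\in\sigma$, and in
that case $t[1/2,1]$ is the vertex $\sigma$. So on the factor
$\Omega^\sigma\Sigma^\infty S^{N_\sigma}$, the map $f_*$ postcomposes with the
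$G_\sigma$-isomorphism $f_\sigma$ and precomposes with $t\mapsto t[0,1/2]$. The
latter self-map of $\square^\sigma/\partial\square^\sigma$ is equivariantly
homotopic to the identity through the maps $t\mapsto t[0,\beta]$. Hence $f_*$ is
an equivalence on every layer.
\end{proof}

\subsection{The complement as a total fiber}
Let $\cA=\{A_i\}_{i\in I}$ be any $G$-arrangement in $U$, with complement $M$.
Its \dfn{normal system} is $N_\sigma=\sum_{i\in\sigma}A_i^\perp$, which is
additive. Let $p_i$ be the orthogonal projection onto $A_i^\perp$. For $v\in M$
set
\[ \theta(v)(t)=\sum_{i\in I}\frac{t_i}{1-t_i}\,p_i(v)\ \in N_{\ov t}, \]
with value $\infty$ if some $t_i=1$. We have
\begin{equation}\label{eq:positive}
\langle\theta(v)(t),v\rangle=\sum_{i\in I}\frac{t_i}{1-t_i}\,|p_i(v)|^2.
\end{equation}
No $p_i(v)$ is zero, so this tends to infinity as $\max_it_i\to1$, locally
uniformly in $v$. Thus $\theta$ is continuous, and it defines a map of
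$G$-spectra.

\begin{prop}\label{pr:theta}
For every $G$-arrangement, $\theta\colon\Sigma^\infty M_+\to T(N)$ is an
equivalence.
\end{prop}

\begin{proof}
Let $O_i=U-A_i$ and $O_\sigma=\bigcup_{i\in\sigma}O_i=U-N_\sigma^\perp$. Let
$Y_\sigma$ be the mapping cone of $(O_\sigma)_+\to S^0$, with cone coordinate in
$[0,\infty]$. Polar coordinates $w\mapsto(w/|w|,|w|)$ give a map of cubes
$S^{N_\sigma}\to Y_\sigma$. It is an equivalence at each vertex, because
$S(N_\sigma)$ is a $G_\sigma$-deformation retract of $O_\sigma$.

Suppose $w=\theta(v)(t)$ is neither $0$ nor $\infty$. By \eqref{eq:positive},
every point on the segment from $w/|w|$ to $v$ has positive inner product with
$w\in N_{\ov t}$. The segment therefore lies in $O_{\ov t}$. For
$t\in\square^\sigma$ and $v$ in a compact set these segments stay in a compact
subset of $O_\sigma$, so sliding along them is continuous at the cone points.
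Deforming the cone coordinate linearly as well, we see that the composite
$\Sigma^\infty M_+\to T(Y)$ is homotopic to the map
\[ \theta'(v)(t)=\Bigl(v,\ \sum_i\frac{t_i}{1-t_i}\Bigr). \]

Write $C(B,O)$ for the mapping cone of $O_+\to B_+$. The map $\theta'$ factors as
\[ \Sigma^\infty M_+\longrightarrow T\bigl(C(M,M\cap O_\bullet)\bigr)
\longrightarrow T\bigl(C(U,O_\bullet)\bigr)\longrightarrow T(Y). \]
The last map is an equivalence since $U$ is contractible. The cube
$C(M,M\cap O_\bullet)$ has $M_+$ at $\emptyset$ and is contractible elsewhere.
Evaluation at $t=0$ is thus an equivalence from its total fiber to
$\Sigma^\infty M_+$, and the first map is a section of it.

It remains to treat the middle map. Its $H$-fixed cubes have the same form. They
are built from the open sets $O_i\cap U^H$, which depend only on the orbit of
$i$ in $I/H$ and whose intersection is $M^H$. By Lemma~\ref{le:fixed} we may
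therefore forget the group. The spectra are bounded below, so it suffices to
check integral homology. By the theorem of small simplices, the homology of the
cofiber is computed by the total complex of the cube
\[ \sigma\mapsto C_*(U)\Big/\Bigl(C_*(M)+\sum_{i\in\sigma}C_*(O_i)\Bigr). \]
In each degree this cube is a direct sum indexed by the singular simplices not
contained in $M$. Such a simplex fails to lie in some $O_i$, and its summand is
then constant in the direction $i$. So the total complex is acyclic.
\end{proof}

\begin{thm}\label{th:additive}
Let $\cA$ be a tame $G$-arrangement, and let $N'$ be any system with the same
labels as its normal system. Then $\Sigma^\infty M(\cA)_+\simeq T(N')$.
\end{thm}

\begin{proof}
Theorem~\ref{th:rigid} provides a coherent injection $f\colon N\to N'$. The
composite $f_*\theta$ is an equivalence by Lemma~\ref{le:induced} and
Proposition~\ref{pr:theta}.
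\end{proof}

The system $N'$ need not come from an arrangement, and this freedom gives
explicit models. For an arrangement of subrepresentations one can take
$N'_\sigma=W^{c(\sigma)}$ with the coordinate inclusions. There is a similar
model when the subspaces are permuted.

\begin{cor}
Let $\cA$ be a tame complex arrangement, and write
$U=U_1\oplus\cdots\oplus U_n$ with each $U_j$ irreducible. Put
$F_j=U_1\oplus\cdots\oplus U_j$, and let $N'_\sigma$ be the sum of those $U_j$
for which $N_\sigma\cap F_j\neq N_\sigma\cap F_{j-1}$. Then
$\Sigma^\infty M(\cA)_+\simeq T(N')$.
\end{cor}

\begin{proof}
The condition on $j$ says that $N_\sigma$ meets $F_j-F_{j-1}$. It is unchanged
by translating $\sigma$ and is preserved by enlarging $\sigma$, so $N'$ is a
system. The center of $G$ acts on $U_j$ by scalars, so by tameness $U_j$ is
irreducible over $G_\sigma$. Hence
$(N_\sigma\cap F_j)/(N_\sigma\cap F_{j-1})$ is $0$ or $U_j$, and $N'$ has the
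same labels as $N$.
\end{proof}

\begin{example}
Let $G=C_p$ with $p$ prime, let $\chi$ be a faithful character, and let $V$ be
complex. Let $G$ act on $\OC_p(V)$ through $V$ and, simultaneously, by permuting
the points cyclically. Here $I$ is the edge set of the complete graph. Let
$c(\sigma)$ be the rank of $\sigma$ in the graphic matroid. A nonempty invariant
$\sigma$ is connected and spanning, so
$N_\sigma\cong\bigoplus_{j=1}^{p-1}V\otimes\chi^j$. All other nonempty $\sigma$
have trivial stabilizer. We may therefore take
$N'_\sigma=\bigoplus_{j=1}^{c(\sigma)}V\otimes\chi^j$.
\end{example}

\section{The product structure}

In this section we describe the diagonal of $M$ in terms of total fibers, and
complete the proof of Theorem~\ref{th:main}.

\subsection{A formula for the diagonal}
A system $N$ indexed by subsets of $I$ gives two systems indexed by subsets of
$I\sqcup I$:
\[ N^\cup_{\sigma,\tau}=N_{\sigma\cup\tau}\qquad\text{and}\qquad
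N^\oplus_{\sigma,\tau}=N_\sigma\oplus N_\tau. \]
Write $t\vee t'$ for the coordinatewise maximum. There are maps
\begin{align*}
\mu&\colon T(N)\to T(N^\cup), & (\mu s)(t,t')&=s(t\vee t'),\\
\xi&\colon T(N)\wedge T(N)\to T(N^\oplus), &
\xi(s\wedge s')(t,t')&=s(t)\wedge s'(t').
\end{align*}
A coherent injection $f\colon N\to N'$ gives coherent injections
$f^\cup_{t,t'}=f_{t\vee t'}$ and $f^\oplus_{t,t'}=f_t\oplus f_{t'}$. The
operation $t\mapsto t[\alpha,\beta]$ commutes with maxima, so
\begin{equation}\label{eq:natural}
\mu f_*=f^\cup_*\mu\qquad\text{and}\qquad \xi(f_*\wedge f_*)=f^\oplus_*\xi.
\end{equation}

Suppose $N$ is the normal system of an arrangement. Then $N^\oplus$ is the
normal system of an arrangement in $U\oplus U$ with complement $M\times M$, and
$\xi(\theta\wedge\theta)$ is the map $\theta$ for that arrangement. So $\xi$ is
an isomorphism in the stable homotopy category. In the tame case,
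Theorem~\ref{th:rigid} and \eqref{eq:natural} extend this to every system with
the same labels as $N$.

For the normal system, call a coherent injection $j\colon N^\cup\to N^\oplus$ a
\dfn{splitting} if each $j_{t,t'}$ followed by the addition map $U\oplus U\to U$
is the inclusion. Over a simplex, the linear maps with this property that are
equivariant for the stabilizer form a convex set of injections. This set is
nonempty because $N_\sigma\oplus N_\tau\to N_{\sigma\cup\tau}$ is onto.
Splittings therefore exist, by induction over skeleta.

\begin{prop}\label{pr:diagonal}
For any $G$-arrangement and any splitting $j$ we have
$j_*\mu\theta\simeq\xi(\theta\wedge\theta)\Delta$, where $\Delta$ is the diagonal
of $M$.
\end{prop}

\begin{proof}
Evaluate the two maps at $v\in M$ and $(t,t')$. If some coordinate equals $1$,
both values are $\infty$. Otherwise they are vectors
$w_0,w_1\in N_{\ov t}\oplus N_{\ov{t'}}$. Since $j$ is a splitting,
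\begin{align*}
\langle w_0,(v,v)\rangle&=\bigl\langle\theta(v)\bigl((t\vee t')[0,1/2]\bigr),v\bigr\rangle,\\
\langle w_1,(v,v)\rangle&=\langle\theta(v)(t),v\rangle+\langle\theta(v)(t'),v\rangle.
\end{align*}
By \eqref{eq:positive}, both numbers tend to $+\infty$ as the largest coordinate
of $(t,t')$ tends to $1$, locally uniformly in $v$. The straight-line homotopy
from $w_0$ to $w_1$ is therefore continuous as a map to the one-point
compactification. It is equivariant and respects the faces of the cube.
\end{proof}

Now let $N$ be any complex system having the labels of a tame complex
arrangement. Then $N^\oplus$ has the labels of an additive system, and
$N_{\sigma\cup\tau}$ embeds in $N_\sigma\oplus N_\tau$ as a representation of
$G_\sigma\cap G_\tau$. By Theorem~\ref{th:rigid} there is a coherent injection
$j\colon N^\cup\to N^\oplus$, unique up to homotopy. We obtain a well-defined
homotopy class
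\[ \delta_N=\xi^{-1}j_*\mu\colon T(N)\to T(N)\wedge T(N). \]

\begin{prop}\label{pr:delta}
Let $f\colon N\to N'$ be a coherent injection between two such systems with the
same labels. Then $\delta_{N'}f_*=(f_*\wedge f_*)\delta_N$. Consequently, in the
complex case the equivalence of Theorem~\ref{th:additive} carries $\Delta$ to
$\delta_{N'}$.
\end{prop}

\begin{proof}
Let $j$ and $j'$ be the coherent injections chosen for $N$ and $N'$. Both
$j'f^\cup$ and $f^\oplus j$ are coherent injections $N^\cup\to(N')^\oplus$, so
they are homotopic by Theorem~\ref{th:rigid}. Lemma~\ref{le:induced} and
\eqref{eq:natural} give
\[ j'_*\mu f_*=j'_*f^\cup_*\mu\simeq f^\oplus_*j_*\mu
\simeq\xi(f_*\wedge f_*)\delta_N. \]
This is the first claim. The second follows from it and
Proposition~\ref{pr:diagonal}.
\end{proof}

\begin{thm}\label{th:main}
Let $\cA$ and $\cA'$ be tame $G$-arrangements with isomorphic labelled lattices.
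Then $\Sigma^\infty M(\cA)_+\simeq\Sigma^\infty M(\cA')_+$. In the complex case
the equivalence can be chosen to commute up to homotopy with the diagonals and
the projections to $S^0$. It then induces an isomorphism of $E^\star$-algebras
for every ring $G$-spectrum $E$.
\end{thm}

\begin{proof}
Add to each arrangement all intersections of its members. This changes neither
the complement nor the labelled lattice. Both arrangements are now indexed by
the $G$-set $I$ of non-minimal lattice elements. The stabilizer of a subset of
$I$ fixes its join, so the normal systems $N$ and $N'$ have the same labels.

Choose a coherent injection $f\colon N\to N'$. The required equivalence is
$\theta_{\cA'}^{-1}f_*\theta_{\cA}$. Evaluation at $t=0$ commutes with $f_*$ and
corresponds under $\theta$ to the projection $M_+\to S^0$. In the complex case
the diagonals agree by Propositions~\ref{pr:diagonal} and \ref{pr:delta}.
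\end{proof}

\section{Computing with Euler classes}

For the rest of the paper $\cA$ is an arrangement of subrepresentations, with
$N_\sigma\cong W^{c(\sigma)}$ as in the introduction. Because the $W_i$ have no
common summands, $c$ is monotone and $c(\sigma\cup\tau)\leq c(\sigma)+c(\tau)$.
We write $N'$ for the system $N'_\sigma=W^{c(\sigma)}$ with the coordinate
inclusions.

\subsection{The realization functor}\label{se:realization}
Consider the $\infty$-category of functors from the poset $\N^r$ to spectra. Let
$P(d)$ be the functor equal to the sphere spectrum at all $e\geq d$ and to zero
elsewhere. The diagram $d\mapsto P(d)$ is contravariant, and it freely generates
this category as a presentable stable $\infty$-category \cite{L1,L2}. So there
is a unique colimit-preserving functor $\Psi$ to $G$-spectra that sends it to
the diagram $d\mapsto D(S^{W^d})$. Day convolution satisfies
$P(d)\otimes P(e)=P(d+e)$.

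Functors from $\N^r$ to $HR$-modules form the derived category of $\N^r$-graded
$R[a]$-modules, and convolution is the derived tensor product over $R[a]$. Since
$(H\und R)^G=HR$, the category of $H\und R$-modules is $HR$-linear. We define
$\Psi_R$ to be the $HR$-linear extension of $H\und R\wedge\Psi$, so that
$\Psi_R(HR\wedge X)\simeq H\und R\wedge\Psi(X)$.

We need to translate coherent injections into this language. When $G$ acts
trivially on a poset, the space of coherent injections $N\to N'$ is the
totalization of
\[ [n]\mapsto\prod_{x_0\leq\cdots\leq x_n}\Inj^G(N_{x_0},N'_{x_n}). \]
This is the space of homotopy coherent natural transformations in the
topological category of representations and injections \cite{CP}. On spheres,
the transformation $f$ is represented by the zigzag
$S^{N_y}\leftarrow B_y\to S^{N'_y}$. Here $B_y$ is the bar construction, the
one-point compactification of $\{(q,v)\mid\ov q\leq y,\ v\in N_{\und q}\}$, and
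the two maps send $(q,v)$ to $v$ and to $f_q(v)$. For cubes, sending $s$ to
$t\mapsto(t[1/2,1],s(t[0,1/2]))$ gives a homotopy inverse to $T(B)\to T(N)$. So
$f_*$ is the map of total fibers induced by this transformation.

\begin{lemma}\label{le:monoidal}
If the $W_i$ are complex, then $\Psi$ and $\Psi_R$ are symmetric monoidal on
homotopy categories.
\end{lemma}

\begin{proof}
Consider coherent injections
$\C^{d_1+\cdots+d_n}\to\C^{d_1}\oplus\cdots\oplus\C^{d_n}$ over the poset
$\N^n$. The dimension increases strictly along every chain. Step 1 in the proof
of Theorem~\ref{th:rigid} needs no finiteness, so it shows that such an
injection exists and is unique up to homotopy.

Take $n=2$, tensor with each $W_i$, and sum over $i$. This gives a natural
equivalence $\kappa\colon W^{d+e}\to W^d\oplus W^e$. Its dual is a natural
equivalence $\Psi P(d)\wedge\Psi P(e)\simeq\Psi P(d+e)$, which extends by
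colimits to $\Psi X\wedge\Psi Y\simeq\Psi(X\otimes Y)$. A transformation between
functors that preserve colimits in each variable is determined by its
restriction to the generating diagrams. The unit, symmetry, and associativity
axioms therefore follow from uniqueness for $n=1,2,3$. The same argument applies
$HR$-linearly.
\end{proof}

Let $\LL$ be the total cofiber of the cube $\sigma\mapsto P(c(\sigma))$. Its
value at $d$ is the suspension spectrum of
\[ \Bigl(\bigcup_{c(\sigma)\leq d}\square^\sigma\Bigr)\Big/\{t\mid\text{some }t_i=1\}. \]
This space is the unreduced suspension of the simplicial complex
$K_d=\{\sigma\mid c(\sigma)\leq d\}$, and is $S^0$ when $K_d=\{\emptyset\}$. With
suitable orientations of the cells $\square^\sigma$, the cellular chain complex
of $\LL$ with coefficients in $R$ is $\Lambda(\cA)$.

\begin{thm}\label{th:model}
There are equivalences
\[ D(M(\cA)_+)\simeq\Psi(\LL)\qquad\text{and}\qquad
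F(M(\cA)_+,H\und R)\simeq\Psi_R(\Lambda(\cA)). \]
In the complex case the second is an isomorphism of rings in the homotopy
category of $H\und R$-modules.
\end{thm}

\begin{proof}
By Theorem~\ref{th:additive}, $D(M(\cA)_+)$ is the dual of $T(N')$. This dual is
the total cofiber of the cube $\sigma\mapsto D(S^{W^{c(\sigma)}})$, which is
$\Psi(\LL)$. Since $T(N')$ is a finite $G$-spectrum, smashing with $H\und R$
gives the second equivalence.

In the complex case the cup product is dual to $\delta_{N'}$, by
Proposition~\ref{pr:delta}. We may compute $\delta_{N'}$ with any coherent
injection $j$, and we choose
\[ W^{c(\sigma\cup\tau)}\subseteq W^{c(\sigma)+c(\tau)}
\xrightarrow{\ \kappa\ }W^{c(\sigma)}\oplus W^{c(\tau)}. \]
Now $\LL\otimes\LL$ is the total cofiber of the cube
$(\sigma,\tau)\mapsto P(c(\sigma)+c(\tau))$. The maps $\xi$ and $\kappa$ give the
equivalence $\Psi\LL\wedge\Psi\LL\simeq\Psi(\LL\otimes\LL)$ of
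Lemma~\ref{le:monoidal}. The inclusion and the map $\mu$ give $\Psi$ of the map
$\LL\otimes\LL\to\LL$ induced by $(t,t')\mapsto t\vee t'$.

This last map is cellular. It takes $\square^\sigma\times\square^\tau$
homeomorphically onto $\square^{\sigma\cup\tau}$, with the shuffle sign, when
$\sigma$ and $\tau$ are disjoint. Otherwise its image has smaller dimension. It
preserves weights, so on cellular chains it is the product of $\Lambda(\cA)$.
The unit is dual to evaluation at $t=0$, and so corresponds to $e_\emptyset$.
\end{proof}

\begin{example}
Let $J\subseteq R[a]$ be generated by nonconstant monomials
$a^{d(1)},\ldots,a^{d(m)}$. Take $A_i=(W^{d(i)})^\perp$ inside a large $W^d$.
Then $\Lambda(\cA)$ is the Taylor resolution of $R[a]/J$, so
$F(M(\cA)_+,H\und R)\simeq\Psi_R(R[a]/J)$. Every free resolution of $R[a]/J$
thus builds the Bredon cochains out of representation spheres.
\end{example}

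\subsection{The case of one Euler class}
Assume now that $r=1$ and $W_1=V$. This covers all arrangements obtained by
tensoring a real subspace arrangement with $V$. Over a field $\F$ we have
\[ H_n(\Lambda(\cA))=\bigoplus_{d\geq0}\widetilde H_{n-1}(K_d;\F), \]
and $a$ acts through the inclusions $K_d\subseteq K_{d+1}$. For large $d$ the
complex $K_d$ is a simplex, so this is a finite sum of cyclic torsion modules.
We record a summand $\F[a]/(a^\ell)$ of $H_n$ generated in weight $b$ as a
\dfn{bar} $(n,b,\ell)$.

\begin{thm}\label{th:barcode}
There is a splitting of $H\und\F$-modules
\[ H\und\F\wedge M(\cA)_+\simeq
\bigvee_{\text{bars }(n,b,\ell)}H\und\F\wedge\Sigma^{bV-n}S(\ell V)_+. \]
\end{thm}

\begin{proof}
The graded ring $\F[a]$ has global dimension one, so $\Lambda(\cA)$ is
quasi-isomorphic to its homology. The cofiber sequence
$S(\ell V)_+\to S^0\to S^{\ell V}$ shows that $\Psi$ sends the cofiber of
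$P(b+\ell)\to P(b)$ to $D(\Sigma^{bV}S(\ell V)_+)$. Apply Theorem~\ref{th:model}
and dualize over $H\und\F$.
\end{proof}

\begin{example}
For $k\geq2$ let $M\subseteq V^{k+1}$ be the space of tuples in which no $k$
entries coincide. The complex $K_d$ has no vertices for $d<k-1$, consists of
$k+1$ points for $d=k-1$, and is a simplex for $d\geq k$. So the summands are
$S((k-1)V)_+$ and $k$ copies of $\Sigma^{(k-1)V-1}S(V)_+$.
\end{example}

For a $V$-arrangement we have $c(\{i\})=1$ for all $i$, and $c$ is the rank
function of a loopless matroid. Let $\partial$ be the derivation of the integral
exterior algebra on $e_1,\ldots,e_m$ with $\partial e_i=1$. The Orlik--Solomon
algebra $\OS$ is the quotient by the ideal spanned by all $e_\sigma$ and
$\partial e_\sigma$ with $\sigma$ dependent. The reduced algebra $\ov{\OS}$ is
the kernel of $\partial$ on $\OS$, and $b_j$ is its rank in degree $j$. The
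identity $x=\partial(e_1x)+e_1\partial x$ shows that $\OS$ is the tensor product
of $\ov{\OS}$ with the exterior algebra on $e_1$.

\begin{thm}\label{th:matroid}
For every $V$-arrangement $\cA$ we have
\[ \Sigma^\infty M(\cA)_+\simeq
\bigvee_j\bigl(\Sigma^{j(V-1)}\Sigma^\infty S(V)_+\bigr)^{\vee b_j}. \]
If $G$ is finite and $V$ and $\cA$ are complex, then
$H^\star(M(\cA);\und\Z)$ is the skew-commutative tensor product
$H^\star(S(V);\und\Z)\otimes\ov{\OS}$, with $\ov{\OS}{}^j$ in degree $j(V-1)$.
\end{thm}

\begin{proof}
The non-spanning sets of a loopless matroid of rank $n$ form a complex homotopy
equivalent to a wedge of $(n-2)$-spheres. This follows from the crosscut theorem
and the shellability of geometric lattices \cite{B}. Applying it to the
truncations of our matroid, we find that each $\LL(j)$ is a wedge of
$j$-spheres. The maps $\LL(j)\to\LL(j+1)$ are then null for dimension reasons. A
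functor on $\N$ is determined up to equivalence by its values and the homotopy
classes of consecutive maps. Hence $\LL$ is a wedge of $j$-fold suspensions of
cofibers of $P(j+1)\to P(j)$. Theorem~\ref{th:model} gives the splitting, with
the rank of $H_j(\Lambda(\cA))$ as the $j$th multiplicity.

Take $R=\Z$ and define
\[ \phi\colon\Lambda(\cA)\to(\OS[a],a\partial),\qquad \phi(e_\sigma)=e_\sigma. \]
This map is multiplicative. It commutes with the differential on independent
sets. If $\sigma$ is dependent and $\sigma-i$ is independent then
$c(\sigma-i)=c(\sigma)$, so $\phi(de_\sigma)=\partial e_\sigma=0$. Thus $\phi$ is
a map of differential graded algebras.

By the first paragraph, the weight $j$ part of $\Lambda(\cA)/(a)$ has homology
only in degree $j$. That homology is the free abelian group on the independent
$j$-sets, modulo the boundaries of the $(j+1)$-sets of rank $j$. This is
$\OS^j$. So $\phi$ is a quasi-isomorphism modulo $a$, and by induction on weight
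it is a quasi-isomorphism.

Finally, as a differential graded algebra,
\[ (\OS[a],a\partial)\cong\ov{\OS}[a]\otimes_{\Z[a]}\Lambda_0. \]
Here $\ov{\OS}[a]$ has zero differential, and $\Lambda_0$ is exterior on $e_1$
with $de_1=a$. In particular $H_*(\Lambda(\cA))\cong\ov{\OS}$. This identifies
the multiplicities and shows that $\ov{\OS}$ is free abelian. The algebra
$\Lambda_0$ is the model of the arrangement $\{0\}$ in $V$, whose complement is
equivalent to $S(V)$. In the complex case, $\Psi_\Z(\ov{\OS}[a])$ is the free
$H\und\Z$-module on $\ov{\OS}$ with the induced product. The ring isomorphism
now follows from Lemma~\ref{le:monoidal} and Theorem~\ref{th:model}.
\end{proof}

For $\OC_k(V)$ with $k\geq2$, the algebra $\OS$ is given by the Arnold relations
and $\sum_jb_jq^j=\prod_{i=2}^{k-1}(1+iq)$. When $G=C_2$, $k=3$, and $V$ is the
complex sign representation, the theorem gives
$H^\star(S(V);\und\Z)[A,B]/(A^2,B^2,AB)$. This agrees with the ring computed in
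\cite[Section 5]{DH}.

\end{document}
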